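\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\bE{{\mathbb E}}
\newcommand\bR{{\mathbb R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\Id{{\mathds{1}}}
\newcommand\dist{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Expanding maps with singularities: a short proof]{Multidimensional expanding maps with singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Liverani's theorem on the invariant densities and the mixing properties of multidimensional piecewise expanding maps whose derivative and distortion may be unbounded. It rests on an integration by parts along lines, on the finiteness of the tail $\sigma$-algebra and on an inequality for local infima. No spectral theory is used.
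\end{abstract}
\maketitle

\section{introduction}\label{sec:intro}
Since \cite{LY}, piecewise expanding maps of the interval have been studied by letting the transfer operator act on functions of bounded variation, and Rychlik \cite{Ry} showed that countably many branches can be allowed. In higher dimensions there are results based on $BV$ \cite{GB,Co}, on other function spaces \cite{Sa,Sm} and on standard families \cite{Es}, all under some form of bounded distortion. Liverani \cite{Li} obtained finiteness of the ergodic decomposition, exponential mixing and openness of the ergodic components for a class of maps in which both the derivative and the distortion may blow up. I know of no other proof in that generality. This note gives a simpler one, by changing each of the three parts of the original argument.

First, I prove the Lasota-Yorke inequality by integrating by parts on each interval in which a coordinate line meets a domain of smoothness. This is the computation of \cite{LY}, except that the boundary values are estimated from outside the interval, which is the dual form of the idea in \cite{Li}. There is then no need to build a global test function, nor to extend the definition of the $BV$ norm to discontinuous test functions.

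Second, \cite{Li} applies Hennion's theorem \cite{He} and then analyzes the peripheral spectrum, referring to the literature for part of the details. Here the ergodic components and their cyclic structure are read off the tail $\sigma$-algebra, which has finitely many atoms by a pigeonhole argument. The ideas in this part are classical. Asymptotic periodicity of Markov operators with a compact attractor is due to Lasota, Li and Yorke \cite{LLY}, and the criterion in Step 2 below is due to Lin \cite{Lin}. The passage from $L^1$ convergence to an exponential rate is also well known, see e.g. \cite{Ga}. I prove all that is needed.

Third, and this is the main change, the lower bound on the invariant densities is derived from the single inequality \eqref{eq:one}, which describes the action of the transfer operator on local infima. The quantity it controls is a one-sided version of the mean oscillation of Keller \cite{Ke} and Saussol \cite{Sa}, who used the latter to bound densities from below on a ball. As in \cite{Li}, I throw away the preimages that are close to the singularities. For a lower bound this costs only their mass, however large the distortion is there. The inequality replaces the time dependent open system, the quantitative regularization scheme and the selection of good points in \cite{Li}. It also gives the openness of the supports with no further dynamical argument.

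Apart from basic calculus and measure theory, the only results used without proof are the backward martingale theorem and the textbook facts listed in Appendix \ref{sec:bv}.

\section{The class of maps}
Let $\Omega\subset[0,1]^d$ be open and non empty, let $T:\Omega\to\overline\Omega$, and let $m$ be the Lebesgue measure. Lengths, distances and (open) balls $B(x,r)$ refer to the maximum norm of $\bR^d$, and $\|\cdot\|$ is the induced norm on matrices, that is, the largest $\ell^1$ norm of a row. Put
\[
A=(DT)^{-1},\quad J=|\det DT|,\quad \rho(x)=\dist(x,\bR^d\setminus\Omega),\quad \Gamma_\ve=\{x\in\Omega\;:\;\rho(x)<\ve\}.
\]
A \emph{$j$-line} is a line parallel to the $j$-th coordinate axis. The following are the hypotheses of \cite{Li}, with the same numbering.\footnote{ The $\Omega_k$ are the connected components of $\Omega$, so $\rho(x)=\dist(x,\partial\Omega_k)$ on $\Omega_k$ and $\Gamma_\ve$ is the set called $\cup_k\partial^\ve\Omega_k$ in \cite{Li}. Hypotheses {\bf\ref{c:4}} and {\bf\ref{c:6}} do not depend on the norm used to define $\rho$.}
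\begin{enumerate}[{\bf 1.}]\setcounter{enumi}{-1}
\item\label{c:0} The sets $T^{-n}\partial\Omega$, $n\geq1$, have measure zero.
\item\label{c:1} $\Omega$ is a countable disjoint union of connected open sets $\Omega_k$, and each $T|_{\Omega_k}$ is a $\cC^2$ map with a $\cC^1$ inverse.
\item\label{c:2} $T$ and $A$ extend continuously from each $\Omega_k$ to its closure.
\item\label{c:3} There are $\delta>0$ and $\lambda>1$ such that, for every $j$, every $j$-line $\ell$ and every $x\in\ell\cap[0,1]^d$,
\[
\sum_{I\;:\;\dist(x,I)<\delta}\ \sup_I\|A\|\leq\lambda^{-1},
\]
where $I$ runs over the connected components of $\ell\cap\Omega$.
\item\label{c:4} For every $j$, the integral $\int_{\ell\cap\Gamma_\ve}\|\partial_jA\|$ tends to zero as $\ve\to0$, uniformly over the $j$-lines $\ell$.
\item\label{c:5} The products $(DT)_{lj}A_{ji}$ are integrable on $\Omega$ for all $i,j,l$.
\item\label{c:6} There are $C>0$, $\alpha\in(0,1]$ and $a\geq1$ such that $m(\Gamma_\ve)\leq C\ve^\alpha$ for all $\ve>0$ and $|\nabla\det DT|\leq C\rho^{-a}$ on $\Omega$.
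\end{enumerate}
Hypothesis {\bf\ref{c:3}} gives $\|A\|\leq\lambda^{-1}$, and hence $J\geq1$, on all of $\Omega$. For $g\in L^1(\bR^d)$ let
\begin{equation}\label{eq:bv}
\|g\|_{BV}=\sup\left\{\int g\,\div\vf\;:\;\vf\in\cC^1_0(\bR^d,\bR^d),\ |\vf|\leq1\right\},
\end{equation}
where $\cC^1_0$ denotes compactly supported $\cC^1$ functions. The space $BV(\bR^d)$ consists of the $g$ for which this is finite. Functions on $\Omega$ are extended by zero, and $BV=BV(\bR^d)\cap L^1(\Omega)$. A \emph{density} is a non negative element of $L^1(\Omega)$ with integral one, and an \emph{a.c.i.m.} is an invariant probability measure that has a density. The \emph{ergodic components} of $m$ are the indecomposable invariant sets (mod $0$) of positive measure.

\begin{thmm}[Liverani \cite{Li}]\label{thm:main}
Suppose that $T$ satisfies {\bf\ref{c:0}-\ref{c:5}}.
\begin{enumerate}[(a)]
\item The ergodic a.c.i.m.\ form a finite non empty set $\{\mu_c\}$. Every a.c.i.m.\ is a convex combination of them and has its density in $BV$. If $S_c$ is the set where the density of $\mu_c$ is positive, then the sets $\cup_{n\geq0}T^{-n}S_c$ are the ergodic components of $m$, and they partition $\Omega$ (mod $0$).
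\item Suppose that there is only one a.c.i.m.\ $\mu$, with density $h_*$. If $\mu$ is mixing, there are $\sigma\in(\lambda^{-1},1)$ and $C>0$ such that, for $h\in BV$, $f\in L^d(\Omega)$ and $n\geq0$,
\[
\left|\int_\Omega f\circ T^n\,h-\int_\Omega h\int_\Omega fh_*\right|\leq C\sigma^n\|h\|_{BV}\|f\|_{L^d}.
\]
\item If the unique a.c.i.m.\ $\mu$ is not mixing, there are $N\geq 2$ and a partition (mod $0$) of $\Omega$ into sets $\widetilde\Omega_j$, $j\in\mathbb Z/N\mathbb Z$, with $T^{-1}\widetilde\Omega_{j+1}=\widetilde\Omega_j$ (mod $0$). Each system $(T^N,\widetilde\Omega_j,\mu)$ is exponentially mixing: the density $h_j=Nh_*\Id_{\widetilde\Omega_j}$ is in $BV$ and, with $\sigma,C,h,f,n$ as in (b),
\[
\left|\int_{\widetilde\Omega_j} f\circ T^{Nn}\,h-\int_{\widetilde\Omega_j}h\int_\Omega fh_j\right|\leq C\sigma^{Nn}\|h\|_{BV}\|f\|_{L^d}.
\]
\item If $d=1$, or if {\bf\ref{c:6}} holds too, there is $\ve_*>0$ such that the density of every a.c.i.m.\ is at least $\frac12$ almost everywhere on some ball of radius $\ve_*$. Moreover, the sets $S_c$ and the ergodic components of $m$ are open (mod $0$).
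\end{enumerate}
\end{thmm}

\begin{rem}\label{rem:onto}
In \cite{Li} the relation in (c) is written $T\widetilde\Omega_j=\widetilde\Omega_{j+1}$. Since $T$ maps null sets to null sets, (c) gives $T\widetilde\Omega_j=\widetilde\Omega_{j+1}\cap T\Omega$ (mod $0$). So the equality of \cite{Li} always holds up to $\mu$-null sets, and it holds up to Lebesgue null sets if $m(\Omega\setminus T\Omega)=0$. This last condition is plainly necessary, and the example below shows that it can fail.
\end{rem}

\begin{rem}
The proof gives slightly more than \cite{Li}. Hypothesis {\bf\ref{c:2}} is never used. In (d) the lower bound is an absolute constant, and Lemma \ref{lem:open} shows that the densities have lower semicontinuous versions.
\end{rem}

\subsection{An example}
Split $(0,1)$ into three equal intervals $I_0,I_1,I_2$, and each of these into three equal open pieces, whose union is $\Omega$. Let $T$ map each piece of $I_1$ onto $I_2$, and each piece of $I_0$ and of $I_2$ onto $I_1$, affinely and with slope $3$. All the hypotheses hold, with $\lambda=\frac32$. The only a.c.i.m.\ is the uniform distribution on $I_1\cup I_2$, and (c) holds with $N=2$, $\widetilde\Omega_1=I_1$ and $\widetilde\Omega_2=I_0\cup I_2$. The image of $T$ misses $I_0$. For an example with unbounded derivative see \cite[section 2.1]{Li}.

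\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The transfer operator is
\begin{equation}\label{eq:transfer}
\cL g(x)=\sum_{y\in\Omega\;:\;Ty=x}\frac{g(y)}{J(y)},\qquad x\in\bR^d.
\end{equation}
This makes sense everywhere for Borel $g\geq0$, and almost everywhere for $g\in L^1(\bR^d)$. Changing variables on each $\Omega_k$ shows that preimages of null sets are null and that
\[
\int f\,\cL g=\int_\Omega f\circ T\,g
\]
for bounded $f$. Thus $\cL$ does not increase the $L^1$ norm. By {\bf\ref{c:0}} it takes values in $L^1(\Omega)$ and sends densities to densities. The densities of the a.c.i.m.\ are the ones it fixes.

Fix $\sigma_0\in(\lambda^{-1},1)$. Lemma \ref{lem:ly} provides $B>0$ such that
\begin{equation}\label{eq:ly0}
\|\cL^ng\|_{BV}\leq\sigma_0^n\|g\|_{BV}+B\|g\|_{L^1}.
\end{equation}
From now on $C_\#$ stands for any constant that depends only on $T$ and on the constants already fixed. The set $K=\{g\in BV\;:\;\|g\|_{BV}\leq2B\}$ is compact in $L^1$, and
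\begin{equation}\label{eq:attract}
\lim_{n\to\infty}\dist_{L^1}(\cL^ng,K)=0\quad\text{for every density }g.
\end{equation}
Indeed, this follows from \eqref{eq:ly0} for densities in $\cC^1_0(\Omega)$, and these approximate any density in $L^1$.

By {\bf\ref{c:0}} we may restrict $T$ to the full measure set $X\subset\Omega$ of points whose orbit stays in $\Omega$. Let $\cB$ be the Borel $\sigma$-algebra of $X$, let $\cB_n=T^{-n}\cB$, and call \emph{tail sets} the elements of $\cT=\cap_n\cB_n$. Below, relations between sets are meant mod $0$.

\smallskip
\noindent\emph{Step 1: $\cT$ has finitely many atoms.} For $m(E)>0$ let $u_E=\Id_E/m(E)$. If $E,E'$ are disjoint tail sets of positive measure, then
\begin{equation}\label{eq:apart}
\|\cL^nu_E-\cL^nu_{E'}\|_{L^1}=2\quad\text{for all }n.
\end{equation}
To see this write $E=T^{-n}F$: the density $\cL^nu_E$ gives mass one to $F$, while $\cL^nu_{E'}$ gives it mass zero. Now cover $K$ by finitely many $L^1$ balls of radius $\frac12$. By \eqref{eq:attract}, for large $n$ the function $\cL^nu_E$ is at distance less than one from one of the centers. By \eqref{eq:apart}, disjoint tail sets need different centers. Hence there is a family $E_1,\dots,E_p$ of disjoint tail sets of positive measure with $p$ maximal. By maximality the $E_i$ partition $X$, and every tail set is a union of some of them.

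\smallskip
\noindent\emph{Step 2: if $g\in L^1(\Omega)$ has zero integral on each $E_i$, then $\|\cL^ng\|_{L^1}\to0$.} Let $s_n$ be the sign of $\cL^ng$. Since $s_n\circ T^n$ is $\cB_n$-measurable, the backward martingale theorem\footnote{ On a finite measure space, if the $\sigma$-algebras $\cB_n$ decrease and $g\in L^1$, then $\bE(g\,|\,\cB_n)\to\bE(g\,|\cap_n\cB_n)$ in $L^1$. See \cite[section 4.7]{Du}.} for the measure $m$ gives
\[
\|\cL^ng\|_{L^1}=\int_X s_n\circ T^n\,g\leq\|\bE(g\,|\,\cB_n)\|_{L^1}\longrightarrow\|\bE(g\,|\,\cT)\|_{L^1}=0.
\]

\smallskip
\noindent\emph{Step 3: the atoms are permuted.} The sets $T^{-1}E_j$ are tail sets and partition $X$, so each $E_i$ lies in exactly one of them, say $T^{-1}E_{\pi(i)}$. Thus $\cL$ sends densities carried by $E_i$ to densities carried by $E_{\pi(i)}$. If $\pi(i)=\pi(i')$ with $i\neq i'$, then Step 2, applied to $\cL(u_{E_i}-u_{E_{i'}})$, contradicts \eqref{eq:apart}. So $\pi$ is a permutation and $T^{-1}E_{\pi(i)}=E_i$. Let $N$ be the order of $\pi$.

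By \eqref{eq:attract} there is a sequence $n_k\to\infty$ along which each $\cL^{Nn_k}u_{E_i}$ converges in $L^1$. The limit $h_i\in K$ is a density carried by $E_i$. Step 2, applied to $\cL u_{E_i}-u_{E_{\pi(i)}}$, gives $\cL h_i=h_{\pi(i)}$. For $g\in L^1(\Omega)$ the function $Rg=g-\sum_i(\int_{E_i}g)h_i$ has zero integral on each $E_i$. Hence
\begin{equation}\label{eq:decomp}
\cL^ng=\sum_i\Big(\int_{E_i}g\Big)h_{\pi^n(i)}+\cL^nRg,\qquad\|\cL^nRg\|_{L^1}\to0.
\end{equation}

\smallskip
\noindent\emph{Step 4: the rate.} Let $Z$ be the space of the $g\in BV$ with zero integral on each $E_i$. Then $\cL Z\subset Z$, and $R:BV\to Z$ is bounded. The unit ball of $Z$ is totally bounded in $L^1$ and the $\cL^n$ are $L^1$ contractions, so the convergence in Step 2 is uniform on this ball. In other words, $\|\cL^ng\|_{L^1}\leq\epsilon_n\|g\|_{BV}$ on $Z$, with $\epsilon_n\to0$. Using \eqref{eq:ly0} twice we get, for $g\in Z$,
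\[
\|\cL^{2n}g\|_{BV}\leq\sigma_0^n\|\cL^ng\|_{BV}+B\|\cL^ng\|_{L^1}\leq(C_\#\sigma_0^n+B\epsilon_n)\|g\|_{BV}.
\]
The last factor is below $\frac12$ for some $n$. Iterating, $\|\cL^nRh\|_{BV}\leq C_\#\sigma^n\|h\|_{BV}$ for all $h\in BV$ and some $\sigma<1$, which we may take larger than $\lambda^{-1}$. By \eqref{eq:decomp} and the Sobolev inequality \eqref{eq:sobo}, for all $f\in L^d(\Omega)$,\footnote{ The first integral converges absolutely, since $\int|f|\circ T^n|h|=\int|f|\,\cL^n|h|$ and $\cL^n|h|\in BV$.}
\begin{equation}\label{eq:corr}
\left|\int_\Omega f\circ T^n\,h-\sum_i\int_{E_i}h\int_\Omega fh_{\pi^n(i)}\right|\leq C_\#\sigma^n\|h\|_{BV}\|f\|_{L^d}.
\end{equation}

\smallskip
\noindent\emph{Step 5: conclusion.} For each cycle $c$ of $\pi$ let $\Delta_c=\cup_{i\in c}E_i$, and let $\mu_c$ be the a.c.i.m.\ whose density is the average of the $h_i$, $i\in c$. An invariant density $h$ gives the same mass to all the atoms of a cycle, and \eqref{eq:decomp} along the multiples of $N$ yields $h=\sum_i(\int_{E_i}h)h_i$. So $h\in BV$, and $h\,dm$ is a convex combination of the $\mu_c$. An invariant set $F$ agrees with the tail set $\limsup_nT^{-n}F$, hence the invariant sets are exactly the unions of the $\Delta_c$. Thus the $\Delta_c$ are the ergodic components of $m$, and the $\mu_c$ are the ergodic a.c.i.m. Let $F$ be the set of points of $\Delta_c$ whose orbit never visits $S_c$. Then $\int_{S_c}\cL^n\Id_F$ is zero for all $n$, while it tends to $m(F)$ by \eqref{eq:decomp}. So $\Delta_c=\cup_nT^{-n}S_c$, and (a) is proved.

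If the a.c.i.m.\ is unique, then $\pi$ is a single cycle and $p=N$. Number the atoms so that $\pi(j)=j+1$ mod $N$, and set $\widetilde\Omega_j=E_j$. Taking $g=\Id_Fh_j$ in \eqref{eq:decomp}, for an arbitrary Borel set $F$, shows that $(T^N,\widetilde\Omega_j,\mu)$ is mixing. If $N\geq2$, then $E_1\cap T^{-Nn-1}E_1$ is null for all $n$. Hence $\mu$ is mixing if and only if $N=1$. In that case \eqref{eq:corr} is (b). Otherwise \eqref{eq:corr}, at time $Nn$ and with $f\Id_{E_j}$ in place of $f$, is (c).

Finally, (d) is contained in Lemma \ref{lem:open}, except for the openness of the $\Delta_c$. This follows from $\Delta_c=\cup_nT^{-n}S_c$, because $T$ is continuous on the open set $\Omega$.
\end{proof}

\section{Lasota-Yorke inequality}\label{sec:ly}
\begin{lem}\label{lem:ly}
Assume {\bf\ref{c:0}-\ref{c:5}} and let $\sigma\in(\lambda^{-1},1)$. There is $B>0$ such that, for all $n\geq0$ and all compactly supported $g\in BV(\bR^d)$,
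\[
\|\cL^ng\|_{BV}\leq\sigma^n\|g\|_{BV}+B\|g\|_{L^1}.
\]
\end{lem}
\begin{proof}
Since $\cL$ is an $L^1$ contraction, the case $n=1$ implies the general one, with $B$ replaced by $B/(1-\sigma)$. So we must bound $\int\cL g\,\div\vf$, for $\vf$ as in \eqref{eq:bv}. By mollification (Lemma \ref{lem:bv}) we may suppose $g\in\cC^1_0(\bR^d)$. Let $\psi=\vf\circ T$ and let $A_j$ be the $j$-th row of $A$. The chain rule gives $(\div\vf)\circ T=\operatorname{tr}(D\psi\,A)$, that is,
\begin{equation}\label{eq:chain}
\int\cL g\,\div\vf=\sum_{j=1}^d\int_\Omega g\,A_j\cdot\partial_j\psi.
\end{equation}
Each term on the right is absolutely convergent by {\bf\ref{c:5}}, so we may compute it along the $j$-lines.

Fix a $j$-line $\ell$ on which the integrand is integrable. Identify it with $\bR$ through the coordinate $x_j$ and write a prime for $\partial_j$. Let $I=(p,q)$ be a component of $\ell\cap\Omega$ and let $w_I=\sup_I\|A\|$. On $I$ we have $|A_j\cdot\psi|\leq w_I$ and $|A_j'\cdot\psi|\leq\|A'\|$. Integrating by parts on compact intervals that exhaust $I$, we find
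\[
\left|\int_Ig\,A_j\cdot\psi'\right|\leq w_I\left(|g(p)|+\int_I|g'|+|g(q)|\right)+\int_I|g|\,\|A'\|.
\]
Average the inequality $|g(p)|\leq|g(t)|+\int_t^p|g'|$ over $t\in(p-\delta,p)$, and do the same to the right of $q$. This bounds the bracket by $\int_{p-\delta}^{q+\delta}(|g'|+\delta^{-1}|g|)$. Hypothesis {\bf\ref{c:3}} says that $\sum_Iw_I\Id_{(p-\delta,q+\delta)}\leq\lambda^{-1}$ on $[0,1]$. The same then holds on $\bR$, since moving a point to the nearest point of $[0,1]$ does not increase its distance from any $I$. Summing over $I$,
\begin{equation}\label{eq:line}
\left|\int_{\ell\cap\Omega}g\,A_j\cdot\psi'\right|\leq\lambda^{-1}\int_\ell|g'|+(\lambda\delta)^{-1}\int_\ell|g|+\int_{\ell\cap\Omega}|g|\,\|A'\|.
\end{equation}
By {\bf\ref{c:4}} there is $\ve>0$, independent of $j$ and $\ell$, with $\int_{\ell\cap\Gamma_\ve}\|A'\|\leq\sigma-\lambda^{-1}$. On the compact set $\Omega\setminus\Gamma_\ve$ all the $\|\partial_jA\|$ are bounded by some $M$. As $\sup_\ell|g|\leq\int_\ell|g'|$, the last term of \eqref{eq:line} is at most $(\sigma-\lambda^{-1})\int_\ell|g'|+M\int_\ell|g|$. Integrating over the $j$-lines and summing over $j$, we obtain from \eqref{eq:chain}
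\[
\int\cL g\,\div\vf\leq\sigma\sum_j\|\partial_jg\|_{L^1}+d\left((\lambda\delta)^{-1}+M\right)\|g\|_{L^1},
\]
and the sum on the right is $\|g\|_{BV}$.
\end{proof}

\section{Openness of the ergodic components}\label{sec:open}
In this section functions are defined at every point, and $\cL$ is given by \eqref{eq:transfer}. For an integrable Borel function $g:\bR^d\to[0,\infty]$ and $r>0$, set
\[
[g]_r(x)=\inf_{B(x,r)}g,\qquad D_r(g)=\int_{\bR^d}\left(g-[g]_r\right).
\]
The sets $\{[g]_r\geq t\}$ are closed, so $[g]_r$ is Borel, and $0\leq[g]_r\leq g$. The quantity $D_r(g)$ is non decreasing in $r$. If $g$ is continuous with compact support, it tends to zero with $r$.

\begin{lem}\label{lem:open}
Assume {\bf\ref{c:0}-\ref{c:5}}, and assume that $d=1$ or that {\bf\ref{c:6}} holds. There is $\gamma>0$ such that every invariant density in $BV$ has a version $h$ with
\begin{equation}\label{eq:defect}
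D_r(h)\leq C_\#r^\gamma\quad\text{for all }r\in(0,1].
\end{equation}
Consequently $\{h>0\}$ is open (mod $0$), and $h\geq\frac12$ on a ball whose radius $\ve_*$ does not depend on $h$.
\end{lem}
\begin{proof}
Suppose first that {\bf\ref{c:6}} holds, and let $\gamma=\frac{\alpha}{2ad}\leq\frac12$. I claim that, for $r\in(0,1]$ and compactly supported $g\geq0$ in $BV(\bR^d)$,
\begin{equation}\label{eq:one}
D_r(\cL g)\leq D_{r/\lambda}(g)+C_\#r^\gamma\|g\|_{BV}.
\end{equation}
Let $s=r^{1/(2a)}\geq r$ and $G=\Omega\setminus\Gamma_{2s}$. Take $x\in\bR^d$, a point $z\in B(x,r)$, and a preimage $y\in G\cap\Omega_k$ of $x$. The closure $Q$ of $B(y,r/\lambda)$ lies in $\Omega_k$, and $\rho\geq s$ on $Q$. Follow the segment from $x$ to $z$. As long as it stays in the open set $T\Omega_k$, its preimage in $\Omega_k$ stays in $B(y,r/\lambda)$, because $\|A\|\leq\lambda^{-1}$. A first exit point would therefore belong to the compact set $TQ\subset T\Omega_k$, which is absurd. So $z=Tw$ for some $w\in B(y,r/\lambda)$.

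Since $J\geq1$, hypothesis {\bf\ref{c:6}} gives $|\nabla\ln J|\leq Cs^{-a}=Cr^{-1/2}$ on $Q$. Hence, with $b=dC$,
\[
\frac{g(w)}{J(w)}\geq e^{-b\sqrt r}\,\frac{[g]_{r/\lambda}(y)}{J(y)}.
\]
Different preimages $y$ lie in different $\Omega_k$, so they give different points $w$. Summing over $y$ and taking the infimum over $z$, we get
\[
[\cL g]_r\geq e^{-b\sqrt r}\,\cL\left(\Id_G[g]_{r/\lambda}\right).
\]
Integrate this, and use $\int\cL g=\int_\Omega g$ and $e^{-t}\geq1-t$:
\[
D_r(\cL g)\leq\int_G\left(g-[g]_{r/\lambda}\right)+\int_{\Gamma_{2s}}g+b\sqrt r\int_\Omega g.
\]
By \eqref{eq:sobo} and {\bf\ref{c:6}}, the last two terms add up to at most $C_\#(s^{\alpha/d}+\sqrt r)\|g\|_{BV}$. This proves \eqref{eq:one}.

Now let $h\in BV$ be an invariant density. Letting $n\to\infty$ in \eqref{eq:ly0} gives $\|h\|_{BV}\leq B$. The mollifications $f_i$ of $h$ are non negative and, by Lemmas \ref{lem:ly} and \ref{lem:bv}, satisfy $\|\cL^nf_i\|_{BV}\leq2B$ for all $n$. Choose $n_i$ so that $D_{\lambda^{-n_i}}(f_i)\leq1/i$, and set $g_i=\cL^{n_i}f_i$. Then $\|g_i-h\|_{L^1}\leq\|f_i-h\|_{L^1}\to0$. Iterating \eqref{eq:one} we have, for all $r\in(0,1]$,
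\begin{equation}\label{eq:gi}
D_r(g_i)\leq D_{r\lambda^{-n_i}}(f_i)+C_\#\sum_{n\geq0}(r\lambda^{-n})^\gamma\leq\frac1i+C_\#r^\gamma.
\end{equation}
If $d=1$, hypothesis {\bf\ref{c:6}} is not needed. Take $g_i=f_i$ and note that $f_i(x)-[f_i]_r(x)\leq\int_{x-r}^{x+r}|f_i'|$. Thus $D_r(g_i)\leq2Br$, which is the bound \eqref{eq:gi} with $\gamma=1$.

In both cases, pass to a subsequence along which $g_i\to h$ almost everywhere, and choose the version $h=\limsup_ig_i$. Then $[h]_r\geq\limsup_i[g_i]_r$, so $h-[h]_r\leq\liminf_i(g_i-[g_i]_r)$ almost everywhere. Fatou's lemma and \eqref{eq:gi} give \eqref{eq:defect}.

The function $\sup_{r>0}[h]_r$ is the lower semicontinuous envelope of $h$, and by \eqref{eq:defect} it equals $h$ almost everywhere. Hence $\{h>0\}$ is open (mod $0$). Finally, choose $\ve_*\leq1$ so that the right hand side of \eqref{eq:defect} is less than $\frac12$ at $r=\ve_*$. Then $\int[h]_{\ve_*}>\frac12$, while $[h]_{\ve_*}$ vanishes almost everywhere outside the unit cube. So $[h]_{\ve_*}(x)>\frac12$ for some $x$, and $h\geq\frac12$ on $B(x,\ve_*)$.
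\end{proof}

\appendix
\section{BV functions}\label{sec:bv}
These are the standard properties of the norm \eqref{eq:bv} that were used above.

\begin{lem}\label{lem:bv}
Let $g\in BV(\bR^d)$ have compact support.
\begin{enumerate}[(i)]
\item If $g$ is Lipschitz, then $\|g\|_{BV}=\sum_j\|\partial_jg\|_{L^1}$.
\item The convolutions $f_i$ of $g$ with a sequence of standard mollifiers are smooth and compactly supported. They converge to $g$ in $L^1$, and satisfy $\|f_i\|_{L^1}\leq\|g\|_{L^1}$ and $\|f_i\|_{BV}\leq\|g\|_{BV}$. Moreover $|g|\in BV(\bR^d)$.
\item There is $C_d>0$ such that, for every Borel set $E$ of finite measure,\footnote{ For $d=1$ the exponent $d/(d-1)$ is $\infty$.}
\begin{equation}\label{eq:sobo}
\|g\|_{L^{d/(d-1)}}\leq C_d\|g\|_{BV},\qquad\int_E|g|\leq C_d\,m(E)^{1/d}\|g\|_{BV}.
\end{equation}
\item The closed balls of $BV$ are compact in $L^1$.
\end{enumerate}
\end{lem}
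\begin{proof}
For (i), integrate by parts in \eqref{eq:bv}. The bound on $\|f_i\|_{BV}$ follows by moving the convolution onto $\vf$. The norm \eqref{eq:bv} is a supremum of $L^1$-continuous functionals, hence lower semicontinuous on $L^1$. Applying this and (i) to $|f_i|$ gives $|g|\in BV(\bR^d)$. The first inequality in (iii) is the Sobolev inequality \cite[section 5.6.1]{EG}, which for $d=1$ follows from $\sup|f_i|\leq\int|f_i'|$. The second follows from it by the H\"older inequality. Statement (iv) is the compactness theorem \cite[section 5.2.3]{EG} on the cube $(-1,2)^d$, combined with lower semicontinuity.
\end{proof}

\end{document}
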